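# A short proof that relatively Anosov groups are of divergence type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canary, Zhang and Zimmer proved that the Poincaré series of a relatively Anosov group diverges at its critical exponent whenever that exponent is finite. Their proof uses resolution of singularities, an entropy gap theorem and Patterson–Sullivan measures. We give a proof that uses none of these, by showing that convergence is an open condition on the linear functional. For peripheral subgroups this follows from a dimension count and integration by parts. It passes to the whole group through one renewal inequality.

## 1. Introduction

Let $G$ be a connected semisimple Lie group with finite center and no compact factors. Let $\kappa:G\to\mathfrak a^+$ be its Cartan projection, and let $\theta$ be a nonempty set of simple restricted roots, invariant under the opposition involution. Identify $\mathfrak a_\theta^*$ with the span of the fundamental weights $\omega_\alpha$, $\alpha\in\theta$. For $\phi\in\mathfrak a_\theta^*$ we then have $\phi\circ\kappa=\phi\circ\kappa_\theta$, where $\kappa_\theta$ is the partial Cartan projection. For a discrete subgroup $\Gamma\subset G$, put
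$$
Q_\Gamma^\phi(s)=\sum_{\gamma\in\Gamma}e^{-s\phi(\kappa(\gamma))},
\qquad
\delta^\phi(\Gamma)=\inf\{s>0:Q_\Gamma^\phi(s)<\infty\}.
$$

**Theorem A** (Canary–Zhang–Zimmer [CZZ, Theorem 1.1]). *If $\Gamma\subset G$ is $P_\theta$-Anosov relative to $\mathcal P$, $\phi\in\mathfrak a_\theta^*$ and $\delta^\phi(\Gamma)<\infty$, then $Q_\Gamma^\phi(\delta^\phi(\Gamma))=\infty$.*

We prove it in the following form.

**Theorem B.** *If $\Gamma\subset G$ is $P_\theta$-Anosov relative to $\mathcal P$, then the set $\{\phi\in\mathfrak a_\theta^*:Q_\Gamma^\phi(1)<\infty\}$ is open.*

To deduce Theorem A, suppose that $Q_\Gamma^\phi(\delta)<\infty$, where $\delta=\delta^\phi(\Gamma)$. Then $\delta>0$, since $\Gamma$ is infinite. Theorem B, applied at $\delta\phi$, gives $Q_\Gamma^\phi(s)<\infty$ for some $s\in(0,\delta)$. This is a contradiction.

### Previous proofs

The proof in [CZZ] builds on work of Dal'bo–Otal–Peigné [DOP] in negative curvature and of Blayac–Zhu [BZ] in Hilbert geometry. It has four steps.

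1. A structure theorem of Zhu–Zimmer [ZZ] is used to compare the series of a peripheral subgroup $P$ with an integral over $\mathbb R^d$.
2. Hironaka's resolution of singularities shows that this integral diverges at its critical exponent. This extends an argument of Benoist–Oh.
3. The entropy gap theorem of [CZZ′] gives $\delta^\phi(P)<\delta^\phi(\Gamma)$.
4. The gap and a Groves–Manning cusp space are used to construct a Patterson–Sullivan measure without atoms. The convergent half of the Hopf–Tsuji–Sullivan dichotomy [CZZ′] finishes the proof.

Blayac–Canary–Zhu–Zimmer [BCZZ, Theorem 1.4] extended step 4 to Gromov–Patterson–Sullivan systems. Wen [W, §§4–5] gave another route to Theorem A through strong positive recurrence. Both use Patterson–Sullivan measures, and both start from a gap between critical exponents, which is what steps 1–3 supply. I know of no earlier proof of Theorem A in full generality that avoids resolution of singularities.

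### What is new

The contribution is the proof, since Theorem B can also be deduced from [CZZ, Theorems 1.1 and 10.1].

- Step 2 is replaced by Lemma 4, which needs only linear algebra, calculus and the identity theorem.
- Steps 3 and 4 are replaced by Proposition 2 and inequality (4). These work directly from the definitions of conical and bounded parabolic points. They need no boundary measure, hyperbolic model space or entropy gap.
- The comparison in step 1 is retained, and we include a short proof of it.

No result of the papers above is used. Apart from basic Lie theory, the external inputs are the Tits representations (§2) and four textbook facts about matrix groups (§6).

Several ideas are borrowed. The dimension count in Lemma 4 goes back to Bernstein [Be], and we use it in the manner of Zeilberger [Z]. Multiplying by a monomial to obtain a nonzero recurrence is a device of Wegschaider [We]. The last step of that lemma is Landau's argument for Dirichlet series with positive coefficients. Inequality (4) is in the spirit of the Hammersley and Simon–Lieb inequalities of statistical mechanics; see [DT]. For isometric actions with a growth gap, counting proofs of divergence are known; see [Y].

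## 2. Definitions and linear algebra

### Relatively Anosov groups

Let $K$ be the maximal compact subgroup defining $\kappa$, and let $k_0\in K$ represent the longest element of the Weyl group. Put $\mathcal F=G/P_\theta$. The *transverse* pairs in $\mathcal F$ are the pairs $(gP_\theta,gk_0P_\theta)$ with $g\in G$. For each $g\in G$, choose a decomposition $g=ke^{\kappa(g)}k'$ with $k,k'\in K$, and put $U(g)=kP_\theta$. This does not depend on the choice when $\alpha(\kappa(g))>0$ for all $\alpha\in\theta$.

A sequence in $\Gamma$ *escapes* if it eventually leaves every finite set. We write $g_n\to x$ if $(g_n)$ escapes and $U(g_n)\to x$ in $\mathcal F$. Every escaping sequence has a convergent subsequence. For $A\subset\Gamma$, let $\partial A$ be the set of such limits of sequences in $A$. The *limit set* is the compact set $\Lambda=\partial\Gamma$.

A point $x\in\Lambda$ is *conical* if there are $g_j\in\Gamma$ and distinct $b,c\in\Lambda$ with $g_jx\to b$ and $g_jz\to c$ for all $z\in\Lambda\setminus\{x\}$.

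From now on $\Gamma$ is $P_\theta$-Anosov relative to $\mathcal P$, in the sense of [CZZ]. We use only the following parts of that definition.

- **(R1)** We have $\alpha(\kappa(g_n))\to\infty$ for every escaping sequence and every $\alpha\in\theta$. Distinct points of $\Lambda$ are transverse.
- **(R2)** The set $\Lambda$ is infinite. If $x\in\Lambda$ is not conical, its stabilizer in $\Gamma$ is finitely generated and acts cocompactly on $\Lambda\setminus\{x\}$.

Property (R2) holds because $\Lambda$ is equivariantly homeomorphic to the Bowditch boundary of $(\Gamma,\mathcal P)$. There, each non-conical point is bounded parabolic, and its stabilizer is conjugate to one of the finitely generated groups in $\mathcal P$. We call these stabilizers *peripheral subgroups*. There are at most countably many of them.

### Tits representations

The following facts are standard; see [BQ, Chapter 6] or [GGKW, §3]. For each $\alpha\in\theta$ there is a representation $\rho_\alpha:G\to\mathrm{SL}(V_\alpha)$ on a Euclidean space with these properties.

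- The group $K$ acts by orthogonal matrices and $\exp\mathfrak a$ by symmetric matrices.
- The highest restricted weight $\chi_\alpha$ is a positive multiple of $\omega_\alpha$, and its weight space is a line $L_\alpha$. Every other weight is at most $\chi_\alpha-\alpha$ on $\mathfrak a^+$.
- The common stabilizer of the lines $L_\alpha$ is $P_\theta$. The common stabilizer of the hyperplanes $L_\alpha^\perp$ is $k_0P_\theta k_0^{-1}$.

We can therefore define continuous equivariant maps on $\mathcal F$ by
$$
L_\alpha(gP_\theta)=\rho_\alpha(g)L_\alpha,
\qquad
H_\alpha(gk_0P_\theta)=\rho_\alpha(g)L_\alpha^\perp .
$$
The lines $L_\alpha(x)$, $\alpha\in\theta$, determine $x$. By (R1),
$$
L_\alpha(z)\not\subset H_\alpha(y)\quad\text{for distinct }y,z\in\Lambda. \tag{1}
$$

Write $\|g\|_\alpha=e^{\chi_\alpha(\kappa(g))}\ge1$ for the operator norm of $\rho_\alpha(g)$, and put $[g]_\alpha=\rho_\alpha(g)/\|g\|_\alpha$. Suppose that $g_n=k_ne^{\kappa(g_n)}k_n'$ escapes in $\Gamma$. By (R1), $[e^{\kappa(g_n)}]_\alpha$ tends to the orthogonal projection onto $L_\alpha$. For large $n$ we have $U(g_n)=k_nP_\theta$ and $U(g_n^{-1})=(k_n')^{-1}k_0P_\theta$. Hence every accumulation point $T$ of $[g_n]_\alpha$ has rank one, and
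$$
\operatorname{im}T=L_\alpha(x)\ \text{ if }g_n\to x,
\qquad
\ker T=H_\alpha(y)\ \text{ if }g_n^{-1}\to y. \tag{2}
$$

Fix $\phi=\sum_{\alpha\in\theta}s_\alpha\chi_\alpha$, with real coefficients of arbitrary sign. For $\varepsilon\ge0$, put
$$
w(g)=e^{-\phi(\kappa(g))}=\prod_{\alpha\in\theta}\|g\|_\alpha^{-s_\alpha},
\qquad
|g|=\prod_{\alpha\in\theta}\|g\|_\alpha,
\qquad
w_\varepsilon(g)=w(g)|g|^\varepsilon .
$$
Note that $1\le|gh|\le|g||h|$. The next lemma collects some well-known consequences of (1) and (2).

**Lemma 1.** *All sequences below lie in $\Gamma$.*

*(a) If $g_n\to x$ and $g_n^{-1}\to y$, then $g_nz\to x$ for all $z\in\Lambda\setminus\{y\}$.*

*(b) If $g_n\to x$ and $\gamma\in\Gamma$, then $\gamma g_n\to\gamma x$.*

*(c) If $A,B\subset\Gamma$ and $\partial(A^{-1})\cap\partial B=\emptyset$, there is $C$ such that $w(ah)\le Cw(a)w(h)$ for all $a\in A$ and $h\in B$.*

*(d) If $x\in\Lambda$ is not conical and $g_n\to y$, then $g_nx\to y$. In particular, every escaping sequence in the stabilizer of $x$ converges to $x$.*

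*Proof.* (a) By (1) and (2), every accumulation point of $[g_n]_\alpha$ maps $L_\alpha(z)$ onto $L_\alpha(x)$. So $L_\alpha(g_nz)\to L_\alpha(x)$ for each $\alpha$.

(b) Every accumulation point of $[\gamma g_n]_\alpha$ has image $L_\alpha(\gamma x)$. By (2), the only possible limit of a subsequence of $(\gamma g_n)$ is $\gamma x$.

(c) The ratio $\|ah\|_\alpha/(\|a\|_\alpha\|h\|_\alpha)$ is at most $1$, so it suffices to bound it away from $0$ for each $\alpha$. Suppose instead that $[a_n]_\alpha[h_n]_\alpha\to0$, with $a_n\in A$ and $h_n\in B$. Both factors are invertible and have norm one, so neither has a constant subsequence. We may therefore assume that $a_n^{-1}\to y$ and $h_n\to z$, and that both factors converge. Then (2) gives $L_\alpha(z)\subset H_\alpha(y)$. Since $y\ne z$, this contradicts (1).

(d) Otherwise, pass to a subsequence with $g_nx\to b\ne y$ and $g_n^{-1}\to x'$. Part (a) forces $x'=x$, and then gives $g_nz\to y$ for all $z\in\Lambda\setminus\{x\}$. So $x$ is conical, a contradiction. ∎

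## 3. Proof of Theorem B

We use two propositions, proved in §4 and §§5–6 respectively. Call a subset of $\Gamma$ *small* if it is the union of a finite set and finitely many peripheral subgroups.

**Proposition 2.** *Let $m:\Gamma\to(0,\infty)$ tend to infinity along escaping sequences. There is a small set $E$ such that every $\gamma\in\Gamma\setminus E$ has a factorization*
$$
\gamma=ah,\qquad a\in E,\quad h\in\Gamma,\qquad w(\gamma)\le m(a)\,w(a)\,w(h). \tag{3}
$$

**Proposition 3.** *If $P$ is a peripheral subgroup and $\sum_Pw<\infty$, then $\sum_Pw_\varepsilon<\infty$ for some $\varepsilon>0$.*

Assume that $\sum_\Gamma w<\infty$. It suffices to find $\varepsilon>0$ with $\sum_\Gamma w_\varepsilon<\infty$. Indeed, $e^{-\psi\circ\kappa}\le w_\varepsilon$ whenever the coefficients of $\psi$ are within $\varepsilon$ of those of $\phi$.

Choose a positive function $m$ tending to infinity with $\sum_\Gamma m^2w<\infty$. For example, enumerate $\Gamma$ and take $m(\gamma_n)=\big(\sum_{i\ge n}w(\gamma_i)\big)^{-1/4}$. After multiplying $m$ by a small constant, we also have
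$$
\sum_\Gamma mw<1 .
$$

Let $E$ be given by Proposition 2. By Proposition 3, there is $\eta>0$ with $\sum_Ew_{2\eta}<\infty$. For $0\le\varepsilon\le\eta$ we have $mw_\varepsilon\le m^2w+w_{2\eta}$. By dominated convergence, we can fix $\varepsilon\in(0,\eta]$ such that
$$
r:=\sum_Emw_\varepsilon<1 .
$$

For $\tau>0$, let $Z(\tau)$ be the sum of $w_\varepsilon$ over the finite set $\{\gamma\in\Gamma:w(\gamma)\ge\tau\}$. In (3) we have $w(h)\ge w(\gamma)$, because $m(a)w(a)<1$. We also have $w_\varepsilon(\gamma)\le m(a)w_\varepsilon(a)w_\varepsilon(h)$, because $|\gamma|\le|a||h|$. Since the pair $(a,h)$ determines $\gamma$, summing gives
$$
Z(\tau)\le\sum_Ew_\varepsilon+r\,Z(\tau). \tag{4}
$$
Thus $Z(\tau)\le(1-r)^{-1}\sum_Ew_\varepsilon$ for every $\tau$. Letting $\tau\to0$ gives $\sum_\Gamma w_\varepsilon<\infty$. ∎

## 4. Proof of Proposition 2

Choose small sets $E_1\subset E_2\subset\cdots$ such that every finite subset of $\Gamma$ and every peripheral subgroup is contained in some $E_n$. If the proposition fails, then for each $n$ there is $\gamma_n\notin E_n$ with no factorization (3) for $E=E_n$. The sequence $(\gamma_n)$ escapes. Passing to a subsequence of the pairs $(\gamma_n,E_n)$, assume that $\gamma_n\to x$. We obtain a contradiction by factoring $\gamma_n$ for large $n$.

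**Case 1: $x$ is conical.** Take $g_j$, $b$ and $c$ as in the definition. The sequence $(g_j)$ escapes, since no element of $\Gamma$ is constant on $\Lambda\setminus\{x\}$. Pass to a subsequence along which $g_j$ and $g_j^{-1}$ converge. Since $\Lambda$ is infinite, Lemma 1(a) shows that $g_j\to c$.

Let $Y\subset\mathcal F$ be a closed neighborhood of $b$ that misses $c$. Apply Lemma 1(c) to
$$
A=\{g_j^{-1}:j\ge1\},\qquad B=\{h\in\Gamma:U(h)\in Y\},
$$
and let $C$ be the resulting constant. Fix $j$ so large that $m(g_j^{-1})\ge C$ and $g_jx$ lies in the interior of $Y$. For large $n$ we have $g_j^{-1}\in E_n$ and, by Lemma 1(b), $g_j\gamma_n\in B$. So $\gamma_n=g_j^{-1}\cdot(g_j\gamma_n)$ satisfies (3).

**Case 2: $x$ is not conical.** Let $P$ be its stabilizer. Pass to a subsequence with $\gamma_n^{-1}x\to b$, and fix $z\in\Lambda\setminus\{b\}$. For large $n$ we have $\gamma_nz\ne x$. By (R2) we can write $\gamma_n=p_nh_n$, where $p_n\in P$ and the points $h_nz$ lie in a fixed compact subset of $\Lambda\setminus\{x\}$.

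We claim that no subsequence of $(h_n)$ converges to $x$. Suppose that one does. Since $h_n^{-1}x=\gamma_n^{-1}x\to b$, Lemma 1(d) gives $h_n^{-1}\to b$ along this subsequence. Lemma 1(a) then gives $h_nz\to x$, contrary to the choice of $h_n$.

It follows that $(p_n)$ escapes. Otherwise $p_n=p$ along a subsequence, and there $h_n=p^{-1}\gamma_n\to x$ by Lemma 1(b).

We have $\partial P=\{x\}$ by Lemma 1(d). By the claim, Lemma 1(c) applies to $A=P$ and $B=\{h_n\}$, and gives $w(\gamma_n)\le Cw(p_n)w(h_n)$. For large $n$ we have $m(p_n)\ge C$ and $P\subset E_n$. So $\gamma_n=p_nh_n$ satisfies (3). ∎

## 5. An integrability lemma

**Lemma 4.** *Let $f=\prod_iR_i^{b_i}$ be a finite product, where each $R_i\ge1$ is a polynomial on $\mathbb R^d$ and each $b_i$ is real. Put $q(v)=1+v_1^2+\dots+v_d^2$. If $f$ is integrable, then $fq^\varepsilon$ is integrable for some $\varepsilon>0$.*

*Proof.* The function
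$$
J(t)=\int_{\mathbb R^d}fq^{-t}\,dv
$$
is holomorphic and bounded on $\operatorname{Re}t>0$. We show that it extends holomorphically to a neighborhood of $0$.

*A dimension count.* Let $D=q\prod_iR_i$ and $\ell=\deg D$. Let $M_k$ be the set of functions of $(t,v)$ of the form
$$
fq^{-t}D^{-k}A(t,v),
$$
where $A$ is a real polynomial of degree at most $k\ell$ in $v$. It is a free $\mathbb R[t]$-module of rank $\binom{k\ell+d}{d}=O(k^d)$. Clearly $M_k$ and $q^{-1}M_k$ are contained in $M_{k+1}$. Each derivative $\partial_i=\partial/\partial v_i$ also maps $M_k$ into $M_{k+1}$, because $D\,\partial_i\log(fq^{-t}D^{-k})$ is a polynomial in $(t,v)$ of degree less than $\ell$ in $v$.

Thus $M_k$ contains $\partial^\nu(fq^{-t-j})$ for all multi-indices $\nu$ and integers $j\ge0$ with $|\nu|+j\le k$. There are $\binom{k+d+1}{d+1}$ such pairs $(\nu,j)$. Fix $k$ so large that this number exceeds the rank of $M_k$. Then there are polynomials $c_{\nu,j}(t)$, not all zero, with
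$$
\sum_{|\nu|+j\le k}c_{\nu,j}(t)\,\partial^\nu(fq^{-t-j})=0. \tag{5}
$$

*A recurrence.* Choose $\mu$ with $|\mu|$ minimal such that some $c_{\mu,j}$ is nonzero. Every other $\nu$ occurring in (5) has $\nu_i>\mu_i$ for some $i$, and so $\partial^\nu v^\mu=0$.

Since $R_i\ge1$, the function $f$ has at most polynomial growth and $D\ge1$. So for fixed real $t$, every element of $M_k$ is $O(q^{N-t})$, where $N$ does not depend on $t$. For large real $t$ we may therefore multiply (5) by $v^\mu$ and integrate by parts, with no boundary terms. Only the terms with $\nu=\mu$ survive, and we get
$$
\sum_jc_{\mu,j}(t)\,J(t+j)=0 .
$$
Solve for the first term with a nonzero coefficient, and translate $t$. This gives rational functions $r_j$ such that, for all large real $t$,
$$
J(t)=\sum_{j=1}^kr_j(t)\,J(t+j).
$$
The right side is meromorphic on $\operatorname{Re}t>-1$. By the identity theorem, it is a continuation of $J$. It has no pole at $0$, because $J(t)$ stays bounded as $t\searrow0$.

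*Conclusion.* Differentiate under the integral sign for $t>0$ and let $t\searrow0$. Monotone convergence gives $(-1)^nJ^{(n)}(0)=\int f(\log q)^n\,dv$. If $\varepsilon>0$ is less than the radius of convergence of the Taylor series of $J$ at $0$, then
$$
\int fq^\varepsilon\,dv
=\sum_{n\ge0}\frac{\varepsilon^n}{n!}\int f(\log q)^n\,dv
=\sum_{n\ge0}\frac{J^{(n)}(0)}{n!}(-\varepsilon)^n<\infty .
$$
∎

## 6. Proof of Proposition 3

It remains to compare the sum over $P$ with an integral as in Lemma 4. The structure of $P$ found in Steps 1–3 is known [ZZ, Proposition 4.2 and Theorem 8.1]. We derive it from four classical facts.

- **(F1)** (Burnside; [L, Chapter XVII].) A group of matrices acting irreducibly on a finite-dimensional complex vector space $W$ spans $\operatorname{End}W$.
- **(F2)** (Margulis lemma; [T, §4.1].) There is a neighborhood $\Omega$ of $\mathrm{SU}(n)$ in $\mathrm{SL}(n,\mathbb C)$ such that every discrete subgroup generated by elements of $\Omega$ is virtually nilpotent.
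- **(F3)** ([Bo, Theorem 10.6].) In a connected nilpotent complex linear algebraic group, the semisimple elements form a torus. The group is the direct product of this torus and the subgroup of unipotent elements.
- **(F4)** (Malcev; [R, Chapter II] and [CG, §1.2].) A discrete group of unipotent real matrices is cocompact in its real Zariski closure $N$. The map $\exp:\mathfrak n\to N$ is a polynomial diffeomorphism carrying Lebesgue measure to Haar measure.

Let $S=\prod_\alpha\mathrm{SL}(V_\alpha)$, acting on $V=\bigoplus_\alpha V_\alpha$, and let $\rho=(\rho_\alpha):G\to S$. The formulas for $w$, $|\cdot|$ and $w_\varepsilon$ in terms of operator norms make sense on $S$. Write $\asymp$ for equality up to bounded positive factors. For each fixed $\varepsilon\ge0$,
$$
w_\varepsilon(ug)\asymp w_\varepsilon(g)\asymp w_\varepsilon(gu)
\quad\text{for }g\in S\text{ and }u\text{ in a fixed compact subset of }S. \tag{6}
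$$
The limits in (2) have rank one, so $\rho(g_n)$ leaves every compact subset of $S$ when $(g_n)$ escapes. Thus $\rho|_P$ has finite kernel and discrete image.

**Step 1: all eigenvalues have modulus one.** This is clear for elements of finite order. Let $p\in P$ have infinite order, and let $x$ be the non-conical point whose stabilizer is $P$. The matrix $A=\rho_\alpha(p)$ acts on $L_\alpha(x)$ by a scalar $\lambda$. By Lemma 1(d) and (2), every accumulation point $T$ of $A^n/\|A^n\|$ satisfies $AT=\lambda T$. Hence $\|A^{n+1}\|/\|A^n\|\to|\lambda|$, and $A$ has spectral radius $|\lambda|$. Likewise $A^{-1}$ has spectral radius $|\lambda|^{-1}$. So all eigenvalues of $A$ have modulus $|\lambda|$, and $|\lambda|=1$ because $\det A=1$.

From now on we replace $P$ by $\rho(P)$. This does not affect the convergence of any of the sums.

**Step 2: $P$ is virtually nilpotent.** Let $W$ be a composition factor of the $P$-module $V\otimes\mathbb C$. By (F1), some elements $p_i\in P$ induce a basis of $\operatorname{End}W$. By Step 1, $|\operatorname{tr}_W(pp_i)|\le\dim W$ for all $p\in P$. The trace form is nondegenerate, so $P$ acts on $W$ as a bounded group, and therefore preserves a Hermitian inner product on $W$.

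In a suitable basis of $V\otimes\mathbb C$, the group $P$ is thus block upper triangular with unitary diagonal blocks. Conjugation by $\operatorname{diag}(\tau I,\tau^2I,\dots)$ multiplies the $(i,j)$ block by $\tau^{i-j}$. For large $\tau$, it moves a finite generating set of $P$ into $\Omega$. Now (F2) applies.

**Step 3: reduction to a unipotent group.** By (6), we may replace $P$ by a subgroup of finite index. So assume that its complex Zariski closure is connected and nilpotent. Write $p=p_sp_u$ for the Jordan decomposition in $S$. By (F3), the map $p\mapsto p_u$ is a homomorphism, and the matrices $p_s$ are simultaneously diagonalizable over $\mathbb C$. By Step 1, the $p_s$ then lie in a compact subset of $S$. Consequently $p\mapsto p_u$ has finite kernel and discrete image $P_u$, and $w_\varepsilon(p)\asymp w_\varepsilon(p_u)$.

**Step 4: the integral.** Let $N\subset S$ be the real Zariski closure of $P_u$, and identify $\mathfrak n$ with $\mathbb R^d$. By (F4), $P_u$ has a relatively compact Borel fundamental domain in $N$. Applying (6) on its translates gives, for each $\varepsilon\ge0$,
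$$
\sum_Pw_\varepsilon<\infty
\quad\Longleftrightarrow\quad
\int_{\mathbb R^d}w_\varepsilon(\exp v)\,dv<\infty. \tag{7}
$$

Let $R_\alpha(v)$ be the sum of the squares of the entries of the $V_\alpha$-block of $\exp v$, in an orthonormal basis. It is a polynomial, $R_\alpha\ge1$, and $R_\alpha(v)\asymp\|\exp v\|_\alpha^2$. Hence, for some constants $C,M>0$,
$$
w(\exp v)\asymp f(v):=\prod_\alpha R_\alpha(v)^{-s_\alpha/2},
\qquad
|\exp v|\le C\,q(v)^M .
$$
If $\sum_Pw<\infty$, then $f$ is integrable by (7). By Lemma 4, $fq^{M\varepsilon}$ is integrable for some $\varepsilon>0$. By (7) again, $\sum_Pw_\varepsilon<\infty$. ∎

This completes the proof of Theorems A and B.
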